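\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\fw}{\mathfrak w}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Weighted $C^{1,1}$ estimates for the Heston obstacle problem]
{A short proof of weighted $C^{1,1}$ estimates for the Heston obstacle problem}
\author{Claude}
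\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 35J70, 35J86; Secondary 35B45, 35R35}

\keywords{Boundary-degenerate elliptic operator; Heston operator; Maximum principle; Obstacle problem; Optimal regularity}

\begin{abstract}
The ellipticity of the Heston operator decays linearly at the boundary of the half-plane $\{y>0\}$. Daskalopoulos and Feehan showed that, for a solution $u$ to the associated obstacle problem, $Du$ and $yD^2u$ remain bounded up to that boundary. We give a short proof which uses no regularity theory for degenerate equations. Two explicit barriers control the oscillation of $u$ near the boundary, and the classical interior estimate, rescaled, does the rest. The resulting bound involves only the weighted norm of the obstacle, which answers a question of Daskalopoulos and Feehan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

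Let $\HH:=\R\times(0,\infty)$. We consider the obstacle problem
\begin{equation}
\label{eq:obstacle}
\min\{Au-f,\,u-\psi\}=0\quad\text{a.e. on }V,
\end{equation}
where $V\subset\HH$ and $A$ is the \emph{Heston operator} \cite{Heston},
\begin{equation}
\label{eq:Heston}
Au:=-\frac y2\left(u_{xx}+2\varrho\sigma u_{xy}+\sigma^2u_{yy}\right)-\left(r-q-\frac y2\right)u_x-\kappa(\theta-y)u_y+ru,
\end{equation}
with constants
\[
\sigma\neq0,\qquad |\varrho|<1,\qquad r,q\geq0,\qquad \kappa,\theta>0.
\]
This problem describes the price of a perpetual American option under stochastic volatility; see \cite{DFexist} for existence and uniqueness. Along $\{y=0\}$ the operator degenerates, its drift points into $\HH$, and no boundary values are imposed.

For uniformly elliptic operators, the interior $C^{1,1}$ regularity of solutions is classical \cite{BK}, and Caffarelli \cite{Caffarelli} gave a brief proof based on the Harnack inequality. Daskalopoulos and Feehan \cite[Theorem 1.1]{DF} obtained the corresponding weighted estimate for \eqref{eq:obstacle} up to $\{y=0\}$. Their proof, the only one known to us, carries Caffarelli's argument to the degenerate boundary. For this it needs the degenerate Harnack inequality \cite{FPHolder}, Schauder estimates and solvability in weighted H\"older spaces \cite{FPSchauder}, higher regularity of weak solutions \cite{FPhigher}, and a strong maximum principle at the boundary \cite{Feehan}. It then treats five configurations of a point, the free boundary, and the line $\{y=0\}$.

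We give a proof that needs none of these results. From the literature we quote only basic facts on Sobolev functions and the interior Harnack and Schauder theory for uniformly elliptic linear equations, as found in \cite{GT}.

Write $B_\rho(P)$ for an open disk and $B^+_\rho(P):=B_\rho(P)\cap\HH$. Fix $\Lambda>0$, radii $0<R<R_0$, and a point $Q_0\in\R\times[0,\Lambda]$, and put
\begin{equation}
\label{eq:domains}
U:=B_R^+(Q_0),\qquad V:=B_{R_0}^+(Q_0).
\end{equation}
For an open set $\sO\subset\HH$, let $W^{2,\infty}_s(\sO)$ consist of those $v\in W^{2,\infty}_{\loc}(\sO)$ for which
\begin{equation}
\label{eq:norm}
\|v\|_{W^{2,\infty}_s(\sO)}:=\|v\|_{L^\infty(\sO)}+\|Dv\|_{L^\infty(\sO)}+\|yD^2v\|_{L^\infty(\sO)}
\end{equation}
is finite. This is the $C^{1,1}_s$ norm of \cite{DF}. The other spaces below are recalled in \S\ref{sec:spaces}.

\begin{thm}[Optimal regularity]
\label{thm:main}
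Let $\alpha\in(0,1)$, $f\in C^\alpha_s(\bar V)$, and $\psi\in W^{2,\infty}_s(V)$. If $u\in H^2(V,\fw)\cap C(\bar V)$ solves \eqref{eq:obstacle}, then $u\in W^{2,\infty}_s(U)$ and
\begin{equation}
\label{eq:main}
\|u\|_{W^{2,\infty}_s(U)}\leq C\left(\|u\|_{C(\bar V)}+\|f\|_{C^\alpha_s(\bar V)}+\|\psi\|_{W^{2,\infty}_s(V)}\right),
\end{equation}
where $C$ depends only on $\alpha$, $R$, $R_0$, $\Lambda$, and the coefficients of $A$.
\end{thm}

Since $C^{2+\alpha}_s(\bar V)\subset W^{2,\infty}_s(V)$ and $y\leq\Lambda+R_0$ on $V$, we recover the result of \cite{DF}.

\begin{cor}[The Daskalopoulos--Feehan estimate]
\label{cor:DF}
Let $\alpha$, $f$, and $u$ be as in Theorem \ref{thm:main}, with $\psi\in C^{2+\alpha}_s(\bar V)$. Then $u\in W^{2,\infty}_s(B_R^+(Q_0))$ for every $R<R_0$. For $R=R_0/2$,
\[
\|u\|_{W^{2,\infty}_s(U)}\leq C\left(\|u\|_{C(\bar V)}+\|f\|_{C^\alpha_s(\bar V)}+\|\psi\|_{C^{1,1}(\bar V)}\right),
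\]
where $C$ depends only on $\alpha$, $R_0$, $\Lambda$, and the coefficients of $A$.
\end{cor}

\begin{rmk}[Continuity of the gradient at the degenerate boundary]
\label{rmk:gradient}
In \cite[Definition 2.2]{DF}, members of $C^{1,1}_s(\bar U)$ are required to lie in $C^1(\bar U)$, besides having finite norm \eqref{eq:norm}. Read literally, \cite[Theorem 1.1]{DF} therefore also asserts that $Du$ extends continuously to $\{y=0\}$. This is the only part of that statement which we do not prove, and it is false, as Kim, Jeon, and Oh pointed out \cite[Appendix A]{KJO}; see also \cite{JKO} for the finite-maturity put. The argument in \cite[\S5]{DF} addresses only the bound on the norm. For completeness, we verify a counterexample in Example \ref{exmp:gradient}.
\end{rmk}

\begin{rmk}[Hypotheses on the obstacle and on $r$]
It is asked in \cite[Remark 1.5]{DF} whether the unweighted norm of $\psi$ in Corollary \ref{cor:DF} can be replaced by the weighted one. Theorem \ref{thm:main} shows that it can. It also removes the assumptions, made in \cite{DF}, that $r>0$ and that $D\psi$ and $yD^2\psi$ are H\"older continuous.
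\end{rmk}

\subsection{Method and its sources}
On a disk of radius $y_0/2$ centered at height $y_0$, the problem is uniformly elliptic after rescaling. It is thus enough to show that $u$ oscillates by at most $Cy_0$ on such a disk. We prove this without locating the free boundary. One barrier, applied to $u(x+t,y)-u(x-t,y)$, shows that $u$ is Lipschitz in $x$. A second barrier uses the inward drift to pass from $x$ to $y$.

Treating $t$ as an extra variable in an elliptic equation is Brandt's device \cite{Brandt}. Feehan and Pop \cite{FPSchauder} have already used it, together with ordinary differential equations, to estimate derivatives of solutions to homogeneous linear equations with this degeneracy. Absorbing a H\"older source term by a concave modulus such as $2t-t^{1+\nu}$ is in the spirit of Ishii and Lions \cite{IL}, and comparison with translates is a standard way to handle an obstacle. For the American put, the passage from a Lipschitz bound in the stock price to linear growth in $y$ is made probabilistically in \cite[\S2]{KJO}. Our contribution is the barrier \eqref{eq:phi}, which remains effective down to $y=0$, and the observation that these elementary tools suffice for the whole theorem.

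\subsection{Outline of the article}
Section \ref{sec:spaces} recalls the function spaces and records what we use from the hypotheses. Section \ref{sec:tools} contains a weak maximum principle and the interior estimate. The two barrier arguments occupy \S\ref{sec:osc}. In \S\ref{sec:proof} we prove Theorem \ref{thm:main} and give the example.

\subsection{Notation}
We work with the operator $L:=r-A$, which has no term of order zero:
\[
Lv=y\tr(aD^2v)+b(y)\cdot Dv,\qquad
a:=\frac12\begin{pmatrix}1&\varrho\sigma\\ \varrho\sigma&\sigma^2\end{pmatrix},\qquad
b(y):=\begin{pmatrix}r-q-y/2\\ \kappa(\theta-y)\end{pmatrix}.
\]
We put $\beta:=2\kappa\theta/\sigma^2$, $\mu:=2\kappa/\sigma^2$, and $\nu:=\alpha/2$. Outside \S\ref{sec:tools}, the letters $C$, $c$, $K$, with or without subscripts, denote positive constants with the dependence stated in Theorem \ref{thm:main}.

\section{Weighted Sobolev and H\"older spaces}
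\label{sec:spaces}

The following spaces come from \cite{DFexist} and \cite{DH}, respectively.

\begin{defn}[Weighted Sobolev space]
Let $\fw:=y^{\beta-1}e^{-\gamma|x|-\mu y}$, for a fixed $\gamma>0$. A function $v$ lies in $H^2(V,\fw)$ if $y|D^2v|$, $(1+y)|Dv|$, and $(1+y)^{1/2}v$ are square integrable on $V$ with respect to $\fw\,dx\,dy$.
\end{defn}

\begin{defn}[Weighted H\"older spaces]
For $z=(x,y)$ and $z'=(x',y')$, let
\[
s(z,z'):=\frac{|x-x'|+|y-y'|}{\sqrt y+\sqrt{y'}+\sqrt{|x-x'|+|y-y'|}}.
\]
The space $C^\alpha_s(\bar V)$ consists of the $v\in C(\bar V)$ for which the norm
\[
\|v\|_{C^\alpha_s(\bar V)}:=\|v\|_{C(\bar V)}+\sup_{z\neq z'}\frac{|v(z)-v(z')|}{s(z,z')^\alpha}
\]
is finite. A function $v\in C^2(V)$ lies in $C^{2+\alpha}_s(\bar V)$ if $v$, $Dv$, and $yD^2v$ extend to members of $C^\alpha_s(\bar V)$.
\end{defn}

Let $u$, $f$, $\psi$ be as in Theorem \ref{thm:main}. Multiplying all three by a positive constant, we may assume that the sum of norms on the right of \eqref{eq:main} is at most one. Then $|u|\leq1$, $|f|\leq 1$, the function $\psi$ is $1$-Lipschitz on the convex set $V$, and
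\begin{equation}
\label{eq:f}
|f(z)-f(z')|\leq\left(|x-x'|+|y-y'|\right)^\nu.
\end{equation}
From $u\in H^2(V,\fw)$ we use only that
\begin{equation}
\label{eq:energy}
u\in W^{2,2}_{\loc}(V)\quad\text{and}\quad\int_V|Du|^2y^{\beta-1}\,dx\,dy<\infty.
\end{equation}
Equation \eqref{eq:obstacle} says that $u\geq\psi$ and
\begin{equation}
\label{eq:Lu}
Lu\leq ru-f\ \text{ a.e. on }V,\qquad Lu=ru-f\ \text{ a.e. on }\{u>\psi\}.
\end{equation}
The gradient of a Sobolev function vanishes a.e.\ on each level set \cite[Lemma 7.7]{GT}. Applying this twice, we obtain
\begin{equation}
\label{eq:contact}
Du=D\psi\quad\text{and}\quad D^2u=D^2\psi\quad\text{a.e. on }\{u=\psi\}.
\end{equation}
Since $|L\psi|\leq C$, it follows from \eqref{eq:Lu} and \eqref{eq:contact} that
\begin{equation}
\label{eq:Lubound}
|Lu|\leq C\quad\text{a.e. on }V.
\end{equation}

\section{Maximum principle and interior estimate}
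\label{sec:tools}

The two lemmas of this section are of a standard kind; we prove them in the form required. Besides $L$, we use the following operator in the three variables $(x,t,y)$:
\[
\hat L:=L+\lambda y\left(\partial_t^2-\partial_x^2\right),\qquad\lambda:=\frac{1-\varrho^2}{4}.
\]
Because $\frac12-\lambda>\frac12\varrho^2$, its principal part is again $y$ times a constant, positive definite matrix. More general versions of the next lemma may be found in \cite{Feehan}.

\begin{lem}[Weak maximum principle]
\label{lem:max}
Let $\Omega=G\times(0,H)$, where either $G$ is a bounded open interval and $\sL=L$, or $G$ is a bounded open rectangle in the $(x,t)$-plane and $\sL=\hat L$. Let $v\in C(\bar\Omega)\cap W^{2,2}_{\loc}(\Omega)$ satisfy $\int_\Omega|Dv|^2y^{\beta-1}<\infty$. If
\[
\sL v\geq0\ \text{ a.e. on }\{v>0\}\qquad\text{and}\qquad v\leq0\ \text{ on }\partial\Omega\cap\{y>0\},
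\]
then $v\leq0$ on $\bar\Omega$.
\end{lem}

\begin{proof}
Let $y\tilde a$ be the principal matrix of $\sL$ and let $m(y):=y^{\beta-1}e^{-\mu y}$. Since $\frac{\sigma^2}2(ym)'=\kappa(\theta-y)m$, we have
\[
m\sL v=\dv\left(ym\,\tilde aDv\right)+e(y)v_x
\]
for a smooth function $e$ of $y>0$ alone. For $\eps,\delta>0$, put $w:=(v-\eps)_+$ and $\chi(y):=\min\{1,(y/\delta-1)_+\}$. Then $\chi w\in W^{1,2}(\Omega)$ has compact support in $\Omega$, and $\chi w\,m\sL v\geq0$ a.e. Integrate this inequality over $\Omega$. The term $e\chi wv_x=\frac12(e\chi w^2)_x$ contributes nothing. As $0\leq y\chi'\leq2$, integration by parts gives
\[
\int_\Omega\chi\,ym\,\tilde aDw\cdot Dw\leq2|\tilde a|\int_{\Omega\cap\{y<2\delta\}}m\,w\,|Dw|.
\]
The function $mw|Dw|$ is integrable, because $w$ is bounded, $\beta>0$, and $m|Dv|^2$ is integrable. Letting $\delta\to0$, we find that $Dw=0$. Since $w=0$ at $y=H$, we get $v\leq\eps$ on $\bar\Omega$, and $\eps$ is arbitrary.
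\end{proof}

We turn to the uniformly elliptic case. Let $N\geq1$ and let
\begin{equation}
\label{eq:M}
\sM=a^{ij}D_{ij}+b^iD_i-c
\end{equation}
be an operator on the unit disk $B_1\subset\R^2$, with $(a^{ij})\geq N^{-1}I$, $c\geq0$, and coefficients of $C^1$ norm at most $N$. We quote two facts, in which $C=C(N,\nu)$.

\smallskip
\noindent\emph{Harnack inequality} \cite[Theorems 9.20 and 9.22]{GT}. If $B_{4d}(z)\subset B_1$ and $w\in W^{2,2}(B_{4d}(z))$ is nonnegative, then
\begin{equation}
\label{eq:Harnack}
\sup_{B_d(z)}w\leq C\Big(\inf_{B_{2d}(z)}w+d^2\|\sM w\|_{L^\infty(B_{4d}(z))}\Big).
\end{equation}

\noindent\emph{Schauder estimate} \cite[Theorems 6.2 and 9.19]{GT}. If $B_d(z)\subset B_1$, $v\in W^{2,2}(B_d(z))$, and $\sM v\in C^\nu(\bar B_d(z))$, then $v\in C^2(B_d(z))$ and
\begin{equation}
\label{eq:Schauder}
d|Dv(z)|+d^2|D^2v(z)|\leq C\Big(\sup_{B_d(z)}|v|+d^2\|\sM v\|_{C^\nu(\bar B_d(z))}\Big).
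\end{equation}

These yield the interior estimate by Caffarelli's argument \cite{Caffarelli}.

\begin{lem}[Interior estimate]
\label{lem:interior}
Let $\sM$ be as in \eqref{eq:M}. Suppose that $v\in W^{2,2}(B_1)$ and $\varphi\in W^{2,\infty}(B_1)$ satisfy $v\geq\varphi$, that $\sM v=g$ a.e.\ on $\{v>\varphi\}$, and that
\[
\|v\|_{L^\infty(B_1)},\quad\|g\|_{C^\nu(\bar B_1)},\quad\|D\varphi\|_{L^\infty(B_1)},\quad\|D^2\varphi\|_{L^\infty(B_1)}
\]
are all at most $N$. Then $|Dv|+|D^2v|\leq C(N,\nu)$ a.e.\ on $B_{1/2}$.
\end{lem}

\begin{proof}
The set $E:=\{v=\varphi\}$ is closed in $B_1$, since $v$ and $\varphi$ are continuous. The bound holds a.e.\ on $E$, as in \eqref{eq:contact}. Let $z\in B_{1/2}\setminus E$ and $d:=\dist(z,E)\in(0,\infty]$. If $d\geq1/8$, apply \eqref{eq:Schauder} to $v$ on $B_{1/8}(z)$.

Suppose that $d<1/8$. Then $E$ is not empty, so $|\varphi|\leq3N$ on $B_1$. The function $w:=v-\varphi\geq0$ has $\sM w=0$ a.e.\ on $E$ and $\sM w=g-\sM\varphi$ a.e.\ elsewhere, so $|\sM w|\leq C$. As $w$ vanishes at a point of $B_{2d}(z)$, \eqref{eq:Harnack} gives $w\leq Cd^2$ on $B_d(z)$. Let $\ell$ be the first-order Taylor polynomial of $\varphi$ at $z$. On $B_d(z)$ we then have $|v-\ell|\leq Cd^2$, and $\sM(v-\ell)=g-\sM\ell$ has $C^\nu$ norm at most $C$. Now apply \eqref{eq:Schauder} to $v-\ell$.
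\end{proof}

\section{Oscillation bounds}
\label{sec:osc}

We return to the solution $u$, normalized as in \S\ref{sec:spaces}, and set
\begin{equation}
\label{eq:h}
h:=\min\left\{\frac13,\ \frac\theta4,\ \frac{R_0-R}5\right\},\qquad S_\rho:=(x_0-\rho,x_0+\rho)\times(0,\rho).
\end{equation}
In this section, $x_0$ is any number such that $S_{3h}\subset V$. Since $A$ is invariant under translations in $x$, we take $x_0=0$ in the proofs. Note that
\begin{equation}
\label{eq:drift}
\kappa(\theta-y)\geq\frac{\kappa\theta}2\quad\text{for }0\leq y\leq2h.
\end{equation}

\begin{prop}[Lipschitz bound parallel to the degenerate boundary]
\label{prop:tangential}
There is a constant $K$ such that
\[
|u(x,y)-u(x',y)|\leq K|x-x'|\quad\text{for all }(x,y),(x',y)\in\bar S_h.
\]
\end{prop}

\begin{proof}
Fix $(x_1,y_1)\in\bar S_h$ and define
\[
v(x,t,y):=u(x+t,y)-u(x-t,y)\quad\text{on}\quad\Omega:=(x_1-h,x_1+h)\times(0,h)\times(0,2h).
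\]
The points $(x\pm t,y)$ lie in $S_{3h}$. We have $|v|\leq2$, and by \eqref{eq:energy} and Fubini's theorem $v$ has the regularity required in Lemma \ref{lem:max}. It suffices to show that $|v(x_1,t,y_1)|\leq2Kt$ for $0\leq t\leq h$.

\smallskip
\emph{Step 1 (An inequality for $v$).} At a point where $v>2t$, the Lipschitz bound for $\psi$ gives
\[
(u-\psi)(x+t,y)>(u-\psi)(x-t,y)\geq0.
\]
So we may use the equation in \eqref{eq:Lu} at $(x+t,y)$ and the inequality at $(x-t,y)$. Since $v_{tt}=v_{xx}$, we have $\hat Lv=Lv$, and \eqref{eq:f} yields
\begin{equation}
\label{eq:Lv}
\hat Lv\geq rv-f(x+t,y)+f(x-t,y)\geq-2t^\nu\quad\text{a.e. on }\{v>2t\}.
\end{equation}
Exchanging the two points shows that $-v$ satisfies \eqref{eq:Lv} as well.

\smallskip
\emph{Step 2 (The barrier).} Let $\eps:=\min\{1,\sqrt\lambda/|\sigma|\}$ and define
\begin{equation}
\label{eq:phi}
\phi:=t\left(2-\tau^\nu\right),\qquad\text{where }\tau:=t+\eps y.
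\end{equation}
On $\Omega$ we have $t\leq\tau\leq1$. Hence $t\leq\phi\leq2t$, the gradient of $\phi$ is bounded, and
\begin{align*}
\phi_{tt}&=-2\nu\tau^{\nu-1}+\nu(1-\nu)t\tau^{\nu-2}\leq-\nu\tau^{\nu-1},\\
\phi_{yy}&=\eps^2\nu(1-\nu)t\tau^{\nu-2}\leq\eps^2\nu\tau^{\nu-1},\\
\phi_y&=-\eps\nu t\tau^{\nu-1}.
\end{align*}
Using $\sigma^2\eps^2\leq\lambda$ and \eqref{eq:drift}, we obtain
\begin{equation}
\label{eq:Lphi}
\hat L\phi=\lambda y\phi_{tt}+\frac{\sigma^2}2y\phi_{yy}+\kappa(\theta-y)\phi_y
\leq-\frac\nu2\tau^{\nu-1}\left(\lambda y+\eps\kappa\theta t\right)\leq-c_0\tau^\nu.
\end{equation}

To localize, put $k:=(r-q)/(\kappa\theta)$ and
\[
\eta:=\big(x-x_1-k(y-y_1)\big)^2+(y-y_1)^2.
\]
The choice of $k$ makes $b(0)\cdot D\eta=2\kappa\theta(y-y_1)\leq2\kappa\theta y$. Every other term of $\hat L\eta$ carries a factor $y$, and $\eps y\leq\tau\leq\tau^\nu$. Therefore
\begin{equation}
\label{eq:Leta}
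\hat L\eta\leq C_0\tau^\nu\quad\text{on }\Omega.
\end{equation}
As $\eta$ is a positive definite quadratic form in $(x-x_1,y-y_1)$, we can fix $K_0$ such that $K_0\eta\geq2$ on the faces $|x-x_1|=h$ and $y=2h$ of $\Omega$. Now set
\[
\Phi:=K_0\eta+K\phi,\qquad K:=\max\left\{\frac2h,\ \frac{K_0C_0+2}{c_0}\right\}.
\]
Then $\Phi\geq Kt\geq2t$, and $\hat L\Phi\leq-2\tau^\nu\leq-2t^\nu$ by \eqref{eq:Lphi} and \eqref{eq:Leta}.

\smallskip
\emph{Step 3 (Comparison).} On the face $t=0$ we have $v=0\leq\Phi$. On the faces $t=h$, $|x-x_1|=h$, and $y=2h$, we have $v\leq2\leq\Phi$. Where $v>\Phi$ we have $v>2t$, so $\hat L(v-\Phi)\geq0$ a.e.\ there by \eqref{eq:Lv}. Lemma \ref{lem:max} gives $v\leq\Phi$ on $\bar\Omega$, and likewise $-v\leq\Phi$. Since $\eta(x_1,y_1)=0$, we conclude that $|v(x_1,t,y_1)|\leq2Kt$.
\end{proof}

\begin{prop}[Linear oscillation bound at the degenerate boundary]
\label{prop:osc}
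For $0<\rho\leq h$, we have
\[
|u-u(x_0,\rho)|\leq C\rho\quad\text{on }S_\rho.
\]
\end{prop}

\begin{proof}
Let $\tilde u$ be either $u$ or $-u$, let $K$ be as in Proposition \ref{prop:tangential}, and put
\[
v:=\tilde u-\frac{2K}\rho x^2+K_1y.
\]
On $S_\rho$ we have $|L(x^2)|=|y+(2r-2q-y)x|\leq C\rho$. In view of \eqref{eq:Lubound} and \eqref{eq:drift}, we can choose $K_1$, independently of $\rho$, so that $Lv\geq0$ a.e.\ on $S_\rho$. By Lemma \ref{lem:max}, applied to $v$ minus a constant, the maximum of $v$ over $\bar S_\rho$ is attained on the top or on one of the two closed vertical sides. The vertical sides are excluded, because Proposition \ref{prop:tangential} gives
\[
v(\pm\rho,y)\leq v(0,y)+K\rho-2K\rho<v(0,y).
\]
Thus the maximum is attained at some point $(x_*,\rho)$. For $(x,y)\in S_\rho$, it follows that
\[
\tilde u(x,y)-2K\rho\leq v(x,y)\leq v(x_*,\rho)\leq\tilde u(x_*,\rho)+K_1\rho\leq\tilde u(0,\rho)+(K+K_1)\rho.
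\]
The two choices of $\tilde u$ give the assertion.
\end{proof}

\section{Proof of main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the normalization of \S\ref{sec:spaces}. Let $P_0=(x_0,y_0)\in U$ and $\rho:=\frac12\min\{y_0,h\}$, with $h$ as in \eqref{eq:h}. Then $\bar B_\rho(P_0)\subset V$ and $2\leq y_0/\rho\leq C$. We claim that
\begin{equation}
\label{eq:oscball}
|u-u(P_0)|\leq C\rho\quad\text{on }B_\rho(P_0).
\end{equation}
If $y_0>h/2$, then $\rho>h/4$ and this follows from $|u|\leq1$. If $y_0\leq h/2$, then $S_{3h}\subset B_{5h}^+(P_0)\subset V$ and $B_\rho(P_0)\subset S_{2y_0}$, so \eqref{eq:oscball} follows from Proposition \ref{prop:osc}, as $2y_0=4\rho\leq h$.

For $z=(x,y)\in B_1$, define
\[
v(z):=\frac{u(P_0+\rho z)-u(P_0)}\rho,\qquad\varphi(z):=\frac{\psi(P_0+\rho z)-u(P_0)}\rho.
\]
Then $v\geq\varphi$, and \eqref{eq:Lu} shows that $\sM v=g$ a.e.\ on $\{v>\varphi\}$, where
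\[
\sM v:=\left(\frac{y_0}\rho+y\right)\tr(aD^2v)+b(y_0+\rho y)\cdot Dv-r\rho v,\qquad g(z):=ru(P_0)-f(P_0+\rho z).
\]
The factor $y_0/\rho+y$ lies between $1$ and $C$. We have $|v|\leq C$ by \eqref{eq:oscball} and $\|g\|_{C^\nu(\bar B_1)}\leq C$ by \eqref{eq:f}. Also $|D\varphi|\leq1$ and $|D^2\varphi|\leq1$, since every point of $B_\rho(P_0)$ has height at least $\rho$. Lemma \ref{lem:interior} therefore applies with $N$ independent of $P_0$. In the original variables, it gives
\[
|Du|+\rho|D^2u|\leq C\quad\text{a.e. on }B_{\rho/2}(P_0).
\]
On this disk $y\leq C\rho$, and countably many such disks cover $U$. Hence $|Du|+y|D^2u|\leq C$ a.e.\ on $U$, which proves \eqref{eq:main}.
\end{proof}

We close with the example announced in Remark \ref{rmk:gradient}. It is not used above, and the phenomenon it exhibits was found in \cite{KJO}.

\begin{exmp}[A solution whose gradient is discontinuous at the degenerate boundary]
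\label{exmp:gradient}
Take $\sigma=\kappa=\theta=r=q=1$, $\varrho=0$, and $V=B^+_{1/8}(0,0)$. Let
\[
u:=\frac{(y-x^2)_+^2}{2y},\qquad\psi:=0,\qquad f:=-\frac12+2y-4x^2-xy+x^3.
\]
Then $u\in C^{1,1}_{\loc}(\HH)$ and $0\leq u\leq y/2$. On $\{y>x^2\}$,
\begin{gather*}
u_x=-2x+\frac{2x^3}y,\qquad u_y=\frac12-\frac{x^4}{2y^2},\\
yu_{xx}=-2y+6x^2,\qquad yu_{xy}=-\frac{2x^3}y,\qquad yu_{yy}=\frac{x^4}{y^2}.
\end{gather*}
These functions are bounded on $V\cap\{y>x^2\}$, so $u\in H^2(V,\fw)\cap C(\bar V)$. Substitution in \eqref{eq:Heston} gives $Au=f$ on $\{y>x^2\}$. On $V\cap\{y<x^2\}$ we have $u=\psi$ and $Au-f=-f>0$. Thus $u$ solves \eqref{eq:obstacle} with polynomial data and $r>0$. However, $u_y=1/2$ along $\{x=0\}$, while $u_y=0$ on $\{0<y<x^2\}$. So $Du$ has no limit at the origin.
\end{exmp}

\end{document}
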